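# Fermion transmutation at all energies—what the rotating mass matrix does predict

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chirality-conserving amplitudes for $\gamma\ell_\alpha\to\gamma\ell_\beta$ are calculated at one loop in an arbitrary renormalizable gauge theory. They are exact in the energy and in the masses and charges in the loop, with only the external lepton masses neglected. Below the loop masses, the term of order $s/M^2$ left open by earlier work is absent. Above them, in both the standard and the dualized standard model, transmutation has no power suppression. The photon helicity-conserving amplitude then measures the angle through which the mass matrix has rotated, and the helicity-flip amplitude measures the speed of rotation.

## 1. Introduction

A lepton transmutes when it changes generation in a reaction such as $\gamma e\to\gamma\tau$. Tsou and Chan [1] (see also [2]) proposed that this follows from the rotation of the mass matrix with scale, both in the standard model (SM) and in the dualized standard model (DSM). They estimated the ratio to the diagonal amplitude as $\langle\alpha|\beta\rangle/E$, an off-diagonal mass divided by the energy.

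Bordes, Chan and Tsou [3] later showed that wave function and vertex corrections cancel this effect in the DSM. They bounded the remainder, including the box diagram, by $O(s/M^2)$ for a heavy loop mass $M$, without evaluating it. Recently Barenboim, Bustamante and Liu [4] have shown that the running of neutrino mixing likewise drops out of oscillation experiments, up to vertex and box corrections. What remains is to find such corrections at all energies and to see whether they are tied to the rotation.

General formulae exist for the one-photon transition [5]. With two photons there are calculations in particular models [6], and flavour-diagonal SM calculations for charged fermions [7] and neutrinos [8]. Yukawa logarithms at high energy are known to come from the external legs [9].

Here we obtain the general two-photon formula, Eqs. (7) and (8). Let $\omega_{\beta\alpha}$ be the speed of rotation per unit $\ln\mu$, and put $\kappa=(m_\alpha^2-m_\beta^2)/(m_\alpha^2+m_\beta^2)$. At fixed angle and far above the loop masses, the formula gives

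$$
\frac{\mathcal M_{\rm nonflip}}{\mathcal M_{\rm Compton}}=\frac23\,\kappa\,\omega_{\beta\alpha}\ln\frac{\sqrt s}{\mu_0}+O(s^0),
\qquad
\frac{d\sigma_{\rm flip}}{d\sigma_{\rm Compton}}\to\frac{\kappa^2|\omega_{\beta\alpha}|^2}{9}\,\frac{(s-u)^2}{s^2+u^2}.
\tag{1}
$$

Here "flip" refers to the photon helicity, the transmuting lepton is left-handed, and $\mu_0$ is a reference scale. Eq. (1) holds for all transitions in the SM, and for those involving the $\tau$ in the DSM. To our knowledge the general formula and the relations (1) are new. All statements are at one loop.

## 2. Mass matrix rotation

Let $|\alpha\rangle$ be the left-handed eigenvectors of the running mass matrix, so that $\omega_{\beta\alpha}=\langle\beta|\,d/d\ln\mu\,|\alpha\rangle$. Let $\Gamma$ be the Yukawa part of the anomalous dimension matrix of the left-handed leptons. Throughout, $\alpha\ne\beta$.

In the SM with singlet neutrinos, above any singlet masses, the one-loop equation is [10]

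$$
16\pi^2\frac{dY_e}{d\ln\mu}=\Big[\tfrac32Y_eY_e^\dagger-\tfrac32Y_\nu Y_\nu^\dagger+\text{flavour-blind terms}\Big]Y_e .
$$

Here $\Gamma_{\beta\alpha}=(Y_\nu Y_\nu^\dagger)_{\beta\alpha}/32\pi^2$. First-order perturbation theory for the eigenvectors of $Y_eY_e^\dagger$ gives

$$
\kappa\,\omega_{\beta\alpha}=-3\,\Gamma_{\beta\alpha}.\tag{2}
$$

For the DSM we follow [3] and keep the dual Higgs loops. The mass matrix is $m=m_T\,\xi\xi^\dagger$, with $\xi$ the real unit vector of the $\tau$. Nine real neutral scalars couple through $Y_K=\rho\,v_K\xi^\dagger$. The unit vectors $v_K$ are:

- $\xi$ and two real vectors completing it to an orthonormal basis;
- $(0,\xi_2,\xi_3)/\sqrt{\xi_2^2+\xi_3^2}$ and its cyclic permutations;
- $i(0,\xi_2,-\xi_3)/\sqrt{\xi_2^2+\xi_3^2}$ and its cyclic permutations.

These loops give [10]

$$
16\pi^2\frac{dm}{d\ln\mu}=\sum_K\Big[\tfrac12Y_KY_K^\dagger m+\tfrac12mY_K^\dagger Y_K+2Y_Km^\dagger Y_K\Big].
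$$

The sum of $v_K(v_K^\dagger\xi)$ over the real vectors is $3\xi$, which causes no rotation. Call the sum over the imaginary vectors $\xi'$; it is the vector $(x_1,y_1,z_1)$ of [1]. The last term contains $v_K(\xi^\dagger v_K)$, so $\xi'$ enters it with the opposite sign. Hence

$$
16\pi^2\omega_{\beta\tau}=(\tfrac12-2)\rho^2\langle\beta|\xi'\rangle,\qquad 32\pi^2\Gamma_{\beta\tau}=\rho^2\langle\beta|\xi'\rangle .
$$

Thus (2) holds again for transitions involving the $\tau$. The factor 3 is shared by these two models, but is not universal.

## 3. Definition of lepton states

We define the leptons by the poles of the full propagator. Off-diagonal mass and kinetic terms are then removed by a field redefinition [11], and no choice of diagonalization scale arises. We neglect $m_\alpha^2,m_\beta^2$ against $s,|t|,|u|$ and the loop thresholds. The only counterterm needed is the gauge-covariant kinetic one, which subtracts the self-energy at $p^2=0$.

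Each loop contains a fermion $F$ of mass $M$ and charge $q_F$, and a boson $B$ of mass $m$ and charge $q_B$. The lepton charge is $Q=q_F+q_B$, with $Q^2=e^2$. We assign

$$
\begin{aligned}
h&=y_\beta y_\alpha^*,&\eta&=0&&\text{for a coupling } y_\beta\,\bar\ell_{\beta L}FB,\\
h&=2g_\beta g_\alpha^*,&\eta&=1&&\text{for a coupling } g_\beta\,\bar\ell_{\beta L}\gamma^\mu FB_\mu .
\end{aligned}
$$

We use the electromagnetically covariant Feynman gauge [12]. In it, Goldstone bosons count as scalars of mass $m$, and there is no photon–vector–Goldstone vertex.

In the SM $q_F=0$. Neutrino $i$ gives $h=g^2U_{\beta i}U^*_{\alpha i}$ with the $W$, and $M_i^2/2m_W^2$ times this with the Goldstone boson. The former sum to zero by unitarity. The latter sum to $(Y_\nu Y_\nu^\dagger)_{\beta\alpha}$, with or without singlet Majorana masses.

In the DSM $q_B=0$ and $h=(Y_KY_K^\dagger)_{\beta\alpha}$. Its two massless scalars together couple diagonally and drop out [3]. In both models, therefore,

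$$
\sum_{\rm loops}h=32\pi^2\,\Gamma_{\beta\alpha}.\tag{3}
$$

Write $\hat v=\gamma^\mu v_\mu$, $\bar x=1-x$ and $\Delta=\bar xM^2+xm^2-i0$. In units of $h/16\pi^2$, the subtracted self-energy of either kind of loop is $\hat p\,\Sigma(p^2)$, where

$$
\Sigma(w)=-\int_0^1dx\,x\ln\Big(1-\frac{x\bar xw}{\Delta}\Big).\tag{4}
$$

## 4. Transmutation amplitudes

The lepton has momenta $p$ and $p'=p+k_1+k_2$, with left-handed spinors $\chi$ and $\chi'$. Put $s=(p+k_1)^2$, $u=(p+k_2)^2$ and $t=(k_1+k_2)^2$. For $i,j\in\{F,B\}$ define

$$
\lambda_F=\bar x,\quad\lambda_B=-x,\qquad S=-x\bar xs,\quad S'=-x\bar xu,\quad T=-\lambda_i\lambda_jt,
$$

$$
D=D_{ij}=\Delta+bS+acT,\qquad J_n=\int\frac{b^n\,da\,dc}{D^2}.\tag{5}
$$

The integral is over $a,c\ge0$ with $b=1-a-c\ge0$. A prime on $J_n$ means $S\to S'$.

These integrals are elementary. Let

$$
I_S=\frac{\ln(1+S/\Delta)}S,\qquad I_T=\int_0^1\frac{da}{\Delta+a\bar aT}.
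$$

Integrating $\partial_a(1/D)$ and $\partial_a(a/D)+\partial_c(c/D)$ over the triangle gives

$$
(S-\tfrac12T)J_0+\tfrac12TJ_1=I_T-I_S,\qquad(2\Delta+S)J_0+SJ_1=I_T,
$$

so that

$$
J_0=\frac{(S-\frac12T)I_T-SI_S}{S^2-ST-T\Delta},\qquad
J_1=\frac{(2\Delta+S)I_S-(2\Delta+\frac12T)I_T}{S^2-ST-T\Delta}.\tag{6}
$$

**The result.** For a photon which has and keeps the handedness of the lepton, the ratio of the transmutation amplitude to the tree Compton amplitude is

$$
R(s,u)=\frac{su}{16\pi^2Q^2t}\sum_{\rm loops}h\int_0^1dx\Big\{\sum_{i,j}q_iq_j\,x\,(\bar x^2\mathcal S+\eta\mathcal V)-Q^2x^2\bar x\,(I_S+I_{S'})\Big\},\tag{7}
$$

where

$$
\begin{aligned}
\mathcal S&=(\Delta+M^2)(J_0+J_0')+SJ_1+(S'-T)J_1',\\
\mathcal V&=-T\,[\,x(J_0+J_0')+\bar x(J_1-J_1')\,].
\end{aligned}
$$

For the other photon helicity the ratio is $R(u,s)$. Each of the two helicity-flip amplitudes has modulus $2e^2|\mathcal F|$, where

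$$
\mathcal F=\frac{t\sqrt{-su}}{16\pi^2Q^2}\sum_{\rm loops}h\,[H(s)-H(u)],\tag{8}
$$

$$
H(s)=\int dx\,da\,dc\;bc\left[\frac{q_F^2\bar x^4(x+\bar xa)}{D_{FF}^2}-\frac{q_B^2x^4(\bar x+xa)}{D_{BB}^2}+\frac{q_Fq_Bx^2\bar x^2(x-\bar x)\bar a}{D_{FB}^2}\right].
$$

These amplitudes contribute to the spin-averaged cross section

$$
\frac{d\sigma}{dt}=\frac{e^4}{16\pi s^2}\Big[-\frac us|R(s,u)|^2-\frac su|R(u,s)|^2+2|\mathcal F|^2\Big].\tag{9}
$$

Right-handed leptons give the same expression with their own couplings. Chirality-changing amplitudes do not interfere with these, and in the SM they vanish with the lepton masses. The rest of this section derives (7) and (8).

**Feynman rules.** With $\Pi=p-qA$, a loop is $-ih\int d^4l/(2\pi)^4$ times a fermion line and a boson line. The photon vertices are:

- $q\hat\epsilon$ on a fermion line;
- $2q\,\epsilon\cdot l_B$ on a scalar line of momentum $l_B$;
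- $q(2\epsilon\cdot l_B\,g_{\mu\nu}+f_{\mu\nu})$ on a vector line, with spin term $f_{\mu\nu}=2(k_\mu\epsilon_\nu-\epsilon_\mu k_\nu)$.

In a vector loop the fermion line $X$ is replaced by $-\frac12\gamma^\mu X\gamma^\nu$. We shall always have $\epsilon_1\cdot\epsilon_2=0$, so there are no seagull vertices.

Neutral bosons exchanged in the $t$ channel do not contribute. A scalar changes the chirality. The two-photon vertex of a vector is proportional to $k_1+k_2$ by gauge invariance and Bose symmetry, and this annihilates the massless current.

In a box diagram, give the boson line total Feynman parameter $x$. Put photon 1 on line $i$ and photon 2 on line $j$, at fractions $a_1,a_2$ along their lines. The measure is $|\lambda_i\lambda_j|\,dx\,da_1da_2$. For $a_1<a_2$ the denominator is (5), with $(a,b,c)=(a_1,a_2-a_1,\bar a_2)$. For $a_1>a_2$ one exchanges $1\leftrightarrow2$ and $S\leftrightarrow S'$.

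The fermion momenta at the incoming and outgoing ends of the loop are $l=\tilde l+l_0$ and $l'=\tilde l+l_0'$, where

$$
l_0=xp-\lambda_i\bar a_1k_1-\lambda_j\bar a_2k_2,\qquad l_0'=xp'+\lambda_ia_1k_1+\lambda_ja_2k_2.\tag{10}
$$

In units of $h/16\pi^2$, integration over $\tilde l$ replaces $1$ by $1/D^2$ and $\tilde l^\mu\tilde l^\nu$ by $-g^{\mu\nu}/2D$.

**Photon helicity conserved.** Use each photon's momentum as the reference momentum of the other. Both polarizations are then proportional to one null vector $n$ orthogonal to $k_1,k_2$, with $\hat k_1\hat n\chi=0=\bar\chi'\hat n\hat k_2$. Normalize $2n\cdot p=1$ and put $N=\bar\chi'\hat n\chi$. Multiplying the two conditions by $\hat p$ and $\hat p'$, and anticommuting, gives

$$
\hat k_1\chi=s\,\hat n\chi,\qquad\bar\chi'\hat k_2=-s\,\bar\chi'\hat n,\qquad\bar\chi'\hat k_1\hat n\hat k_2\chi=-tN.\tag{11}
$$

The tree amplitude is $-Q^2N(1/s+1/u)=Q^2Nt/su$. With normalized polarizations its modulus is $2e^2\sqrt{-u/s}$. We omit the common factor $N$ below.

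*(a) Scalar boxes.* A fermion line carrying $r\ge1$ photons has numerator $(2n\cdot l)^{r-1}(\hat l'\hat n\hat l+M^2\hat n)$. Contractions with $n\cdot\tilde l$ vanish since $\hat n^2=0$. By (10) and (11), every box with a photon on the fermion line equals

$$
q_iq_j\int dx\,da_1da_2\;x\bar x^2\,\Phi,\qquad\Phi=\frac1D+\frac{M^2-Ta_1\bar a_2}{D^2}.\tag{12}
$$

With both photons on the scalar, the numerator is $(\bar x-2n\cdot\tilde l)^2\,\hat l$ and the integrand is

$$
\frac{2x^2\bar x}{D}+\frac{x^3\bar x^2s\,(a_2-a_1)}{D^2}=x\bar x^2\Phi-\partial_x\frac{x^2\bar x^2}{D}.\tag{13}
$$

To check this, use $s+t+u=0$ and $x\partial_xD=D-M^2+x^2wb+acT$, with $w=s$ or $u$ according to the ordering. The total derivative integrates to zero, so (12) holds for all $i,j$. Finally, $a_1\bar a_2$ equals $ac$ in one ordering and $ac+b$ in the other. Hence $\int da_1da_2\,\Phi=\mathcal S$.

*(b) Vector boxes.* The $g_{\mu\nu}$ terms reproduce the scalar numerator, except that $\hat l'\hat n\hat l$ becomes $\hat l\hat n\hat l'$. A single spin term involves $\Theta_r(v)=\bar\chi'(\hat n\hat v\hat k_r-\hat k_r\hat v\hat n)\chi/N$. By (11),

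$$
\Theta_1(v)=2v\cdot(sn-k_1),\qquad\Theta_2(v)=2v\cdot(sn+k_2).
$$

Two spin terms multiply to $-2t\,n_\mu n_\nu$. The vector numerator therefore exceeds the scalar one by the following amounts:

| $ij$ | Excess | Spin term, from (10) |
|---|---|---|
| $FF$ | $xt(1-\bar xa_1-\bar x\bar a_2)$ | none |
| $FB$ | $x\bar xt\bar a_2+x\Theta_2(l_0)$ | $\Theta_2=-t(x+\bar x\bar a_1)$ |
| $BF$ | $x\bar xta_1+x\Theta_1(l_0')$ | $\Theta_1=-t(x+\bar xa_2)$ |
| $BB$ | $xt+\bar x(\Theta_1+\Theta_2)(l_0)$ | $\Theta_1+\Theta_2=-xt(a_1+\bar a_2)$ |

Multiplied by $|\lambda_i\lambda_j|$, all four equal $-xT[x+\bar x(a_2-a_1)]$. Integration against $1/D^2$ gives $x\mathcal V$.

*(c) Reducible diagrams.* Let the intermediate lepton have momentum $P=p+k$ with $P^2=w$. The spinor to the left of the first vertex is $\bar\chi'\hat n\hat P$. It maps $\hat n\chi$ to $N$ and $\hat k\chi$ to $wN$. It annihilates $\hat l_0'\hat n\hat l_0\chi$ and $\hat l_0\hat n\hat l_0'\chi$, because these momenta lie in the span of $p$ and $k$.

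Take $S=-x\bar xw$ and $D=\Delta+bS$, and let $C$ be the divergent constant. The scalar-loop vertex is then $\hat n$ times

$$
-\int dx\,db\left\{q_B\,x\Big[C-\ln D-\frac{bS}D\Big]+q_F\,\bar x\Big[C-1-\ln D+\frac{M^2}D\Big]\right\}.
$$

The coefficients of $q_F$ and $q_B$ differ by the total derivative $\partial_x[x\bar x(C-\ln D)]$. Also $\ln D+bS/D=\partial_b(b\ln D)$. The subtracted vertex is thus $-Q\Sigma(w)\hat n$. The same holds for a vector loop, whose spin term is $x(wN-wN)=0$.

The second vertex is the mirror image of the first. The two vertices and the self-energy add up to

$$
(-1-1+1)\,Q^2\,\frac{\Sigma(w)}w=-Q^2\int dx\,x^2\bar x\,I_S,
$$

for $w=s$ and $w=u$. Adding (a)–(c) and dividing by the tree amplitude proves (7).

The pole at $t=0$ in (7) is only apparent. At $T=0$, the integration by parts in (13) reduces each ordering of the box to

$$
\int dx\,x^2\bar x\int_0^1db\;\bar b\Big(\frac2D-\frac{bS}{D^2}\Big)=\int dx\,x^2\bar x\,I_S,
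$$

since the inner integrand is $1/D+\partial_b(b\bar b/D)$. The reducible diagrams therefore simply replace $\Phi$ by $\Phi-\Phi|_{T=0}$.

**Photon helicity flipped.** Now $\hat k_r\hat\epsilon_rP_L=0$ for both photons. With reference momentum $p$ we also have $\hat\epsilon_r\chi=0$ and $\epsilon_r\cdot p=0$. In this self-dual field $\hat\Pi^2P_L=\Pi^2P_L$, a fact familiar from instanton calculations [13]. In a scalar loop the fermion line is thus $\hat\Pi(\Pi^2-M^2)^{-1}$, that is, a scalar line with numerator $\hat l'\chi$.

A vector loop gives the same answer. Its fermion line acts on the other chirality, so it is a scalar line with numerator $\hat l$. Anticommutation gives

$$
-\tfrac12\gamma^\mu\hat v\gamma^\nu f_{\mu\nu}P_L=\gamma^\mu f_{\mu\nu}v^\nu P_L=\hat k\hat\epsilon\,\hat vP_L .
$$

The first equality holds also for a product of two $f$'s, which is a combination of $g_{\mu\nu}$ and a tensor of the same duality. The vector line therefore acts on $\hat l\chi=-\hat\Pi_B\chi$ as $(\hat\Pi_B^2-m^2)^{-1}$. Commuting $\hat\Pi_B$ to the left leaves a scalar line with numerator $-\hat l_B'\chi$, where $l'_B$ is the outgoing boson momentum. In a box $l_B'=p'-l'$, and $\bar\chi'\hat p'=0$.

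No photon attaches to the incoming leg. A loop carrying one photon vanishes, since $\epsilon\cdot l_0=0$ and $\hat\epsilon\chi=0$. Only the boxes remain, and in them all contractions of $\tilde l$ vanish.

Extract the factor $(2\epsilon_1\cdot k_2)(2\epsilon_2\cdot k_1)\bar\chi'\hat k_1\chi$, whose modulus is $2|t|\sqrt{-su}$. By (10), the numerator supplies $\lambda_ia_1-\lambda_ja_2$. For $a_1<a_2$ the two vertices supply

$$
FF:\ -\bar xc(x+\bar xa),\qquad BB:\ -xc(\bar x+xa),\qquad FB,\ BF:\ x\bar x\,c\,\bar a .
$$

Including the measure and summing gives $H(s)$. The other ordering gives $-H(u)$, which proves (8). The opposite flip follows in the same way with reference momentum $p'$.

## 5. Photo-transmutation at high and low energy

For the high-energy limit at fixed angle, we evaluate each box with its two invariants negative and then continue in the usual way, $-s\to-s-i0$.

**The speed of rotation.** The integrals in (8) converge absolutely at $\Delta=0$, so we may set $\Delta=0$. In the first, substitute

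$$
(x,\ \bar xa,\ \bar xb,\ \bar xc)=(\zeta y,\ \zeta\bar y,\ \bar\zeta z,\ \bar\zeta\bar z).
$$

It becomes

$$
\int d\zeta\,dy\,dz\,\frac{\bar\zeta\,z\bar z}{(syz+t\bar y\bar z)^2}=\frac1{2st}.
$$

The second is the same integral with $x\leftrightarrow\bar x$. The third is odd under this exchange and vanishes. In any theory, therefore,

$$
\mathcal F\to\frac{s-u}{\sqrt{-su}}\;\sum_{\rm loops}\frac h{32\pi^2}\,\frac{q_F-q_B}Q .\tag{14}
$$

The absence of logarithms is familiar from tree-forbidden amplitudes in massless QCD [14].

By (3), the sum is $-\Gamma_{\beta\alpha}$ in the SM and $+\Gamma_{\beta\alpha}$ in the DSM. The Compton cross section is $d\sigma/dt=e^4(s^2+u^2)/(-8\pi s^3u)$. Eqs. (2) and (9) now give the second relation in (1). Since $su<0$ and all other channels add, we obtain at every fixed angle

$$
\liminf_{s\to\infty}\frac{d\sigma(\gamma\ell_\alpha\to\gamma\ell_\beta)}{d\sigma_{\rm Compton}}\ \ge\ \frac{\kappa^2|\omega_{\beta\alpha}|^2}9 .\tag{15}
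$$

No loop mass appears in this bound.

**The angle of rotation.** The boxes (12) also converge at $\Delta=0$. Their $M^2$ term tends to zero, being dominated through $\bar xM^2/D^2\le1/D$. From (6),

$$
\mathcal S\to\frac{\ln(S/T)}{S-T}+\frac{\ln(S'/T)}{S'} .
$$

Put $L=\ln(-s)-\ln(-t)$. For $FF$ and $BB$, the first term is integrated by taking $y=S/T$ as variable and using partial fractions, together with

$$
\int_0^\infty\frac{\ln y\,dy}{(y-1)(y+r)}=\frac{\ln^2r+\pi^2}{2(1+r)} .
$$

The other integrals are immediate, and

$$
u\int dx\,x\bar x^2\mathcal S\to\frac12\ln\frac su+
\begin{cases}
\dfrac tuL+\dfrac{st}{2u^2}(L^2+\pi^2)&FF,\\[2mm]
0&FB,\ BF,\\[1mm]
-\dfrac tuL+\dfrac{t^2}{2u^2}(L^2+\pi^2)&BB.
\end{cases}
$$

From (4), $\Sigma(w)\to1-\frac12\ln(-w)+\int dx\,x\ln\Delta$.

In the SM there is also the term $\mathcal V$, with $ij=BB$. By unitarity only its dependence on $M$ matters. Its $J_1$ part converges at $\Delta=0$ and so drops out. For its $J_0$ part, (6) gives at fixed $x$

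$$
J_0-J_0|_{M=0}\simeq-\frac2{ST}\ln\frac\Delta{xm^2}.
$$

To justify integrating this over $x$, split the triangle at $b=\frac12$. For $b\le\frac12$ use $ac\ge\frac14\min(a,c)$, and otherwise use $bS\ge\frac12S$. This gives

$$
T\,\Big|\frac{\partial J_0}{\partial\Delta}\Big|\le\text{const}\Big[\frac1{S\Delta}+\frac{\ln(2+T/\Delta)}{(S+\Delta)^2}\Big].
$$

In the derivative with respect to $M^2$ this is weighted by $x^2\bar x$. The first term is then at most $\text{const}/(|s|m^2)$, uniformly in $x$. The second integrates to $O(s^{-2}\ln^2s)$. The limit may thus be taken under the integral.

Collecting terms, we find in both models

$$
R(s,u)\to\Gamma_{\beta\alpha}\Big[2-\ln\frac{-s}{\mu_0^2}+\frac{2s}u\,\frac{q_F^2-q_B^2}{Q^2}L+\frac s{u^2}\,\frac{sq_F^2+tq_B^2}{Q^2}(L^2+\pi^2)\Big]+C_{\beta\alpha},\tag{16}
$$

with the constant

$$
C_{\beta\alpha}=\sum_{\rm loops}\frac h{16\pi^2}\int_0^1dx\Big[x\ln\frac\Delta{\mu_0^2}+2\eta\,\frac x{\bar x}\ln\frac\Delta{xm^2}\Big].
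$$

Together with (2), this proves the first relation in (1). The logarithm has the external-leg form expected from [9]. The factor $\kappa$ removes any enhancement from nearly equal masses, in agreement with [4].

**Low energy.** Expand $\Phi-\Phi|_{T=0}$ and $\mathcal V$ to first order in $T$. Over the unit square, $ac$ integrates to $\frac1{12}$ and $a_1\bar a_2$ to $\frac14$. Hence

$$
R=\frac{su}{16\pi^2Q^2}\sum_{\rm loops}h\int_0^1dx\,(q_F\bar x-q_Bx)^2\Big[\frac{x\bar x^2(2\Delta+M^2)}{6\Delta^3}+\eta\frac{x^2}{\Delta^2}\Big]+O(s^3),\tag{17}
$$

while (8) gives $\mathcal F=O(s^3)$. There is no term of order $s/M^2$.

As a check, take $q_F=-q_B=e$, $\eta=1$ and $M\ll m$. The integral becomes $(e^2/4m^4)[1+\frac43\ln(m^2/M^2)]$, which is the combination found by Dicus and Repko for $\gamma\nu\to\gamma\nu$ [8].

For the SM with light Dirac neutrinos, expand (17) to first order in $M_i^2/m_W^2$. The Goldstone loop and the two terms of the $W$ loop give $\frac1{36}-\frac29-\frac23=-\frac{31}{36}$, so that

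$$
R=-\frac{31}{18}\,\Gamma_{\beta\alpha}\frac{su}{m_W^4}=\frac{31}{54}\,\kappa\,\omega_{\beta\alpha}\frac{su}{m_W^4}.\tag{18}
$$

In the DSM the charged particle in the loop is the $\tau$, so we need a bound that stays valid for $|t|>M^2$. For physical $s\le m^2/2$ we have $D\ge\Delta/2$ and $0\le acT\le D$. Hence $\bar x^2|\partial_T\Phi|\le\text{const}/\Delta^2$. The same inequalities bound $|t\,\partial_sH|$ by $\text{const}\int dx\,x/\Delta^2$. For $M<m$ each loop therefore obeys

$$
|R|,\ |\mathcal F|\ \le\ \text{const}\;|h|\,\frac{s^2}{m^4}\Big(1+\ln\frac{m^2}{M^2}\Big).\tag{19}
$$

Up to the logarithm, this improves the bound of [3] by a full power of $s/m^2$ for these amplitudes.

## 6. Possible experimental tests

As an illustration, take the SM benchmark of [1]: one neutrino Yukawa coupling close to 1, shared equally between $\mu$ and $\tau$. We leave aside other constraints on it. Then $|\Gamma_{\mu\tau}|=1/64\pi^2$, and the right side of (15) is $2.5\times10^{-6}$. The estimate $(\langle\mu|\tau\rangle/E)^2$ of [1] would be about $10^{-12}$ at 10 TeV.

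The absolute rate is nevertheless tiny. If the singlet neutrinos lie well below 10 TeV, the flip cross section at that energy for $|\cos\theta|<0.9$ is about $2\times10^{-5}$ fb. Eq. (1) thus makes the rotation observable in principle, but offers no near-term test.

Near lepton threshold, and in decays, the external masses matter and our formulae do not apply. The dipole transition [5], which is proportional to a lepton mass in both models, can also exceed (17) at low energy. Nothing here revives the large low-energy rates of [1], which were withdrawn in [3].

## 7. Conclusions

- Eqs. (7) and (8) give all chirality-conserving photo-transmutation amplitudes of light leptons at one loop, for any loop masses and charges and at all energies above the lepton masses.
- Below the loop masses these amplitudes begin at order $s^2/M^4$, up to a logarithm.
- Above the loop masses, rotation does imply transmutation, in the SM and for $\tau$ transitions in the DSM. The rate obeys the lower bound (15).
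- For hierarchical masses, the helicity-conserving amplitude relative to Compton scattering grows as two thirds of the rotation angle. The helicity-flip amplitude is fixed by the rotation speed alone.

## References

1. S. T. Tsou and H.-M. Chan, hep-ph/0008324.
2. J. Bordes, H.-M. Chan, J. Faridani and S. T. Tsou, hep-ph/0007004.
3. J. Bordes, H.-M. Chan and S. T. Tsou, hep-ph/0111369.
4. G. Barenboim, M. Bustamante and Q. Liu, arXiv:2610.28744.
5. L. Lavoura, hep-ph/0302221.
6. M. Cannoni, C. Carimalo, W. Da Silva and O. Panella, hep-ph/0508256; see also hep-ph/9801206, arXiv:0905.4767 and arXiv:0908.4556.
7. A. Denner and S. Dittmaier, Eur. Phys. J. C 9 (1999) 425.
8. D. A. Dicus and W. W. Repko, Phys. Rev. D 48 (1993) 5106; A. Abbasabadi, A. Devoto and W. W. Repko, hep-ph/0012257.
9. A. Denner and S. Pozzorini, Eur. Phys. J. C 18 (2001) 461; J. Chiu, F. Golf, R. Kelley and A. V. Manohar, arXiv:0712.0396.
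10. M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 236 (1984) 221; B. Grzadkowski and M. Lindner, Phys. Lett. B 193 (1987) 71.
11. G. Feinberg, P. Kabir and S. Weinberg, Phys. Rev. Lett. 3 (1959) 527.
12. K. Fujikawa, Phys. Rev. D 7 (1973) 393.
13. L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D 17 (1978) 1583.
14. Z. Bern, L. Dixon and D. A. Kosower, Nucl. Phys. B 437 (1995) 259.
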